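\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Q{\mathcal{Q}}
\def\eps{\varepsilon}
\def\a{{\bf a}}
\def\m{{\bf m}}

\begin{document}

\title{A short proof of the Diophantine bound\\ on the concentration function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Friedland--Sodin bound on the
concentration function of a weighted sum, in every dimension and with explicit
constants. One quadratic weight, which changes sign, replaces the covering
arguments, rearrangement and Esseen inequalities of the earlier proofs.

\vskip 0.5\baselineskip

\noindent {\bf Une preuve courte de la majoration diophantienne de la fonction
de concentration.} Nous red\'emontrons l'in\'egalit\'e de Friedland et Sodin,
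en toute dimension et avec des constantes explicites, \`a l'aide d'un poids
quadratique qui change de signe.
\end{abstract}

\section{Introduction}

\noindent For a random vector $S$ in $\RR^d$, L\'evy's {\em concentration
function} is the largest probability of a Euclidean ball of radius one:
\[ \Q(S) = \sup_{x \in \RR^d} \PP\big\{ |S-x| \leq 1 \big\}~. \]
We consider sums $S=\sum_{k=1}^n X_k a_k$, with $X_k$ independent copies of a
real random variable $X$. When $d=1$ and $X$ is standard Gaussian, $\Q(S)$ is
of order $1/|\a|$ for large $\a=(a_1,\dots,a_n)$. When $X$ is a random sign and
the $a_k$ are all equal, $\Q(S)$ stays above $c/\sqrt n$ however large $\a$ is.
Building on the method of Hal\'asz \cite{H}, Rudelson and Vershynin \cite{RV1}
showed that the Gaussian behaviour persists as long as the multiples of $\a$
keep away from $\ZZ^n$. Friedland and Sodin \cite{FS} put this in the following
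form.

\begin{theorem}\label{thm1}
Suppose that $\Q(X)\leq 1-p$, where $p>0$, and that $\a\in\RR^n\setminus\{0\}$,
$0<D<1$ and $\alpha>0$ satisfy $|\eta\a-\m|\geq\alpha$ whenever $\m\in\ZZ^n$ and
$1/(2\|\a\|_\infty)\leq\eta\leq D$. Then, with absolute constants $C,c>0$,
\[ \Q\Big(\sum_{k=1}^n X_k a_k\Big)
   \leq C\Big\{ \exp(-cp^2\alpha^2)+\frac{1}{pD|\a|} \Big\}~. \]
\end{theorem}

Their main theorem is the extension to vector coefficients, inequality
(\ref{fs}) below. We obtain it from the explicit estimate (\ref{main}). Write
$\|t\|$ for the distance from $t\in\RR$ to $\ZZ$.

\begin{theorem}\label{thm2}
Suppose that $\Q(X)\leq 1-p$, where $p>0$. Let $a_1,\dots,a_n\in\RR^d$,
$S=\sum_k X_ka_k$ and $N=\sum_k a_k\otimes a_k$. Assume that $D,\alpha>0$ are
such that
\begin{equation}\label{dio}
\sum_{k=1}^n \|\eta\cdot a_k\|^2\geq\alpha^2
\quad\text{whenever}\quad |\eta|\leq D
\ \text{ and }\ \max_k|\eta\cdot a_k|\geq 1/2~.
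\end{equation}
Then
\begin{equation}\label{main}
\Q(S)\leq 2e^{\pi^2D^2/d}\,\Big\{ \exp(-4p\alpha^2)
   +\det{}^{-1/2}\Big[I+\frac{4pD^2}{d}\,N\Big]\Big\}~.
\end{equation}
In particular, for $0<D<d$,
\begin{equation}\label{fs}
\Q(S)\leq C^d\,\Big\{ \exp(-cp^2\alpha^2)
   +\Big(\frac{\sqrt d}{pD}\Big)^d\det{}^{-1/2}N \Big\}~,
\end{equation}
where one can take $C=2e^{\pi^2}$ and $c=4$.
\end{theorem}

To pass from (\ref{main}) to (\ref{fs}), drop the identity matrix $I$ and use
$D^2/d<d$ and $p^2\leq p$; if $\det N=0$, (\ref{fs}) is void.
Theorem~\ref{thm1} is the case $d=1$, since $\|\eta a_k\|$ is even in $\eta$.

All the earlier proofs that we know meet the same obstacle: the Fourier integral
which bounds $\Q(S)$ involves frequencies outside the ball $|\eta|\leq D$,
where (\ref{dio}) says nothing. In \cite{FS} the troublesome frequencies are
grouped into separated clusters. Each cluster is treated by H\"older's
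inequality or, in the argument indicated for $d>1$, by the
Brascamp--Lieb--Luttinger inequality. The proof in \cite[\S3]{RV2}, credited
there to an unpublished argument of Friedland and Sodin, combines Esseen's
inequality, a packing bound for level sets, and integration over the levels.
The closest work to ours, and the simplest route we know of, is that of Eliseeva
and Zaitsev \cite{EZ} and Eliseeva \cite{E}; see also \cite{GZ}. They recognise
the integrand as the characteristic function of a compound Poisson law. They
then return to the ball by means of Esseen's inequality, its converse for
non-negative characteristic functions, and the covering inequality which
compares concentration at different radii.

We keep the Gaussian smoothing of \cite{FS} (Step~1), the symmetrisation of
\cite{H,RV1,RV2} (Step~2), and the Poisson representation and pointwise
estimate of \cite{EZ,E} (in Steps~3 and~4). Our contribution is to dispose of
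the obstacle by the single identity (\ref{weight}). It inserts into the integral
a weight which is {\em negative} outside the ball, so that those frequencies can
be discarded without being estimated. No inequality for concentration functions
and no volume estimate is needed, and the dimension makes no difference to the
argument. The idea behind the weight comes from the geometry of numbers: it is
the mechanism of Banaszczyk's second moment bound for Gaussian measures on
lattices \cite{B}, and test functions with such signs underlie the Cohn--Elkies
bound \cite{CE}. No result of these papers is used.

\section{Proof of Theorem~\ref{thm2}}

\noindent Put $s=D/\sqrt{2d}$, and let $G$ be a standard Gaussian vector in
$\RR^d$, so that
\begin{equation}\label{gauss}
\EE\, e^{iG\cdot y}=e^{-|y|^2/2}~,\qquad y\in\RR^d~.
\end{equation}
The variables $G$, $Z$, $Y$ used below are taken independent of each other and
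of the $X_k$.

\vspace{2mm}
\noindent{\bf Step 1:} Let $\phi(t)=\EE\, e^{2\pi itX}$. By Markov's inequality
and (\ref{gauss}), for any $x\in\RR^d$,
\begin{equation}\label{step1}\begin{split}
e^{-2\pi^2s^2}\,\PP\big\{|S-x|\leq1\big\}
  &\leq \EE\, e^{-2\pi^2s^2|S-x|^2}\\
  &= \EE\, e^{2\pi i sG\cdot(S-x)}
  \leq \EE\prod_{k=1}^n|\phi(sG\cdot a_k)|~.
\end{split}\end{equation}

\vspace{2mm}
\noindent{\bf Step 2:} Let $X'$ be an independent copy of $X$. Conditioning on
$X'$ shows that $\PP\{|X-X'|>1\}\geq p$. Let $Z>1$ have the law of $|X-X'|$
given this event. Then
\[ 1-|\phi(t)|^2=2\,\EE\sin^2\big(\pi t(X-X')\big)
   \geq 2p\,\EE\sin^2(\pi tZ)~. \]
Since $|\phi|\leq\exp\{-(1-|\phi|^2)/2\}$, Jensen's inequality gives, for every
$\eta\in\RR^d$,
\begin{equation}\label{step2}
\prod_{k=1}^n|\phi(\eta\cdot a_k)|\leq\EE\,\psi(Z\eta)~,\quad\text{where}\quad
\psi(\eta)=\exp\Big\{-p\sum_{k=1}^n\sin^2(\pi\eta\cdot a_k)\Big\}~.
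\end{equation}

\vspace{2mm}
\noindent{\bf Step 3:} Let $P_k,P_k'$ be independent Poisson variables of mean
$p/4$, and let $Y=2\pi s\sum_k(P_k-P_k')a_k$. As
$\EE\, e^{2\pi it(P_k-P_k')}=e^{-p\sin^2\pi t}$, we have
$\psi(sg)=\EE\, e^{ig\cdot Y}$ for $g\in\RR^d$. Applying $2+\Delta/d$ to both
sides of (\ref{gauss}), where $\Delta$ is the Laplacian in $y$, we get
\begin{equation}\label{weight}
\EE\,\big(2-|G|^2/d\big)\,e^{iG\cdot y}=\big(1+|y|^2/d\big)\,e^{-|y|^2/2}~.
\end{equation}
Now use (\ref{gauss}), then $Z>1$, then (\ref{weight}):
\begin{equation}\label{step3}\begin{split}
\EE\,\psi(ZsG)=\EE\, e^{-Z^2|Y|^2/2}
  &\leq\EE\,\big(1+|Y|^2/d\big)\,e^{-|Y|^2/2}\\
  &=\EE\,\big(2-|G|^2/d\big)\,\psi(sG)~.
\end{split}\end{equation}
Fubini's theorem applies because $\EE|G|^2<\infty$.

\vspace{2mm}
\noindent{\bf Step 4:} If $|\eta|\leq D$, then by (\ref{dio}) the sum
$\sum_k\|\eta\cdot a_k\|^2$ is at least $\alpha^2$, unless
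$|\eta\cdot a_k|<1/2$ for all $k$, in which case it equals $\eta\cdot N\eta$.
Since $|\sin\pi t|\geq2\|t\|$, it follows that
\begin{equation}\label{point}
\psi(\eta)\leq e^{-4p\alpha^2}+e^{-4p\,\eta\cdot N\eta}~,\qquad|\eta|\leq D~.
\end{equation}
The weight $2-|G|^2/d$ never exceeds $2$, and it is negative when $|sG|>D$,
while $\psi>0$. Hence
\[\begin{split}
\EE\,\big(2-|G|^2/d\big)\,\psi(sG)
  &\leq 2\,\big\{e^{-4p\alpha^2}+\EE\, e^{-4ps^2\,G\cdot NG}\big\}\\
  &= 2\,\big\{e^{-4p\alpha^2}+\det{}^{-1/2}[I+8ps^2N]\big\}~,
\end{split}\]
the last Gaussian integral being computed in an orthonormal eigenbasis of $N$.
Together with (\ref{step1}), (\ref{step2}), (\ref{step3}) and $s^2=D^2/(2d)$,
this is (\ref{main}). \hfill$\square$

\section{Remarks}

\begin{enumerate}
\item Condition (\ref{dio}) and the matrix $D^2N$ are unchanged if $a_k$ and $D$
are replaced by $a_k/\eps$ and $\eps D$. Thus (\ref{main}) holds for balls of
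any radius $\eps>0$, with the prefactor $2\exp(\pi^2\eps^2D^2/d)$. The radius
considered in \cite{E} is $\eps=d/D$.

\item The arithmetic of the $a_k$ enters only through (\ref{point}). Suppose
instead, as in \cite{RV2}, that for some $0<\gamma<1$ one has
$\sum_k\|\eta\cdot a_k\|^2\geq\min(\alpha^2,\gamma^2\,\eta\cdot N\eta)$ for
$|\eta|\leq D$. Then (\ref{point}), and therefore (\ref{main}), holds with
$\gamma^2N$ in place of $N$.

\item The improvement from $p^2$ to $p$ visible in (\ref{main}) is already in
\cite{RV2}. In \cite{EZ,E}, $p$ is further replaced by
$M=\EE\min(1,|X-X'|^2)\geq p$, using a dyadic decomposition of the law of
$X-X'$. Our proof gives this refinement without the decomposition. Let $Z$ have
the law of $|X-X'|$ reweighted by the density $\min(1,z^2)/M$, put
$U=\min(1,Z)$, and for $0<u\leq1$ define
\[ \psi_u(\eta)=\exp\Big\{-\frac{M}{u^2}
      \sum_{k=1}^n\sin^2(\pi u\,\eta\cdot a_k)\Big\}~. \]
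Then $1-|\phi(t)|^2=2M\,\EE\,U^{-2}\sin^2(\pi tZ)$, so (\ref{step2}) holds with
$\EE\,\psi_U\big((Z/U)\eta\big)$ on the right, and $Z/U\geq1$. Each $\psi_u$ has
the Poisson representation of Step~3, with mean $M/(4u^2)$ and vectors $ua_k$.
It also satisfies (\ref{point}) with $M$ in place of $p$, by (\ref{dio}) applied
to $u\eta$. Steps~3 and~4, carried out conditionally on $Z$, yield
(\ref{main}) with $M$ in place of $p$.
\end{enumerate}

\end{document}
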